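\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{coro}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{os}[te]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hP}{\widehat P}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\fD}{\mathfrak D}

\begin{document}

\title[Kolmogorov's equation and its exceptional times]{Kolmogorov's integro-differential equation for semi-Markov processes and its exceptional times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Markov process, run with the inverse of a subordinator whose L\'evy measure depends on the current position, is expected to be governed by a Volterra equation with a position-dependent kernel. This is known for stepped processes and, in integrated form, for a class of Feller processes. We prove the differentiated equation for every strong Markov process and every measurable, non-explosive kernel of infinite activity, at all times outside a countable union of compact null sets. There are no exceptional times if the L\'evy measures have infinite absolutely continuous parts, which covers fractional equations of any measurable order. The general result is optimal: every countable union of compact null sets consists of times at which the equation fails for some continuous kernel. Failure occurs even for Brownian motion with a kernel that is smooth in the space variable.
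\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Semi-Markov processes arise from Markov chains when the waiting times are allowed to be non-exponential. Many of them, and many of their scaling limits, have the form $X(t)=M_{L(t)}$, where $M$ is a Markov process and $L$ is the inverse of an increasing process $\sigma$ with conditionally independent increments (\c{C}inlar \cite{cinlar}, Meerschaert and Straka \cite{ms}). If $\sigma$ is an independent stable subordinator, the mean values $q(t,x)=\E^xu(X(t))$ solve a time-fractional equation (Baeumer and Meerschaert \cite{bm}). For any independent subordinator with infinite L\'evy measure, Chen \cite[Theorem 2.3]{chen} proved that the corresponding equation holds in the strong sense at every time, provided $u$ is in the domain of the generator $G$ of $M$.

In a heterogeneous medium the L\'evy measure $\nu(\cdot,x)$ of $\sigma$ depends on the position $x$ of $M$. With $\bar\nu$ denoting its tail, the expected equation is
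\begin{equation}\label{eq:main}
\frac{d}{dt}\int_0^t\big(q(s,\cdot)-u\big)\,\bar\nu(t-s,\cdot)\,ds=Gq(t).
\end{equation}
Orsingher, Ricciuti and Toaldo \cite[Theorem 4.3]{ort} obtained \eqref{eq:main} for stepped processes with bounded generator, assuming that $\bar\nu$ is continuous in time and that $q$ is differentiable at $t=0$. Beyond stepped processes, the general results known to us involve an integration in time. Baeumer and Straka \cite{bs} derive a backward equation for Feller space-time processes after integration against a test function of $t$. Savov and Toaldo \cite{st} prove \eqref{eq:main} in the mild sense on $\R^d$, under Feller, continuity and uniformity assumptions. Fractional equations of variable order for elliptic operators are studied analytically in \cite{ksy}, and \cite{bt} is a recent survey. For general $G$ and $\nu$ these works leave open whether $Gq(t)$ is a function, and whether \eqref{eq:main} holds, at a given time $t$. Chen's argument does not apply, because $G$ no longer commutes with the map $u\mapsto q(t)$.

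The present paper answers this question. The process $M$ is any strong Markov process, and the kernel is only measurable in $x$. We first show that the mild equation holds for all bounded $u$, with uniqueness exactly when $X$ does not explode (Theorem \ref{te:mild}). For stepped processes this removes the three assumptions of \cite{ort} just mentioned (Corollary \ref{co:step}).

Our main result, Theorem \ref{te:main}, concerns non-explosive $X$ and initial data in the domain of the suitably normalized generator. For each starting point, it gives \eqref{eq:main} at all times outside an explicit countable union of compact null sets. Here $G$ is understood in the martingale sense and the derivative is taken in $L^1$ of the occupation measure of $M$. The exceptional set is empty when the L\'evy measures have infinite absolutely continuous parts (Theorem \ref{te:all}).

One would like the exceptional set to be always empty, as in Chen's theorem. This is false, and our description of its size cannot be improved: the equation can fail on any prescribed countable union of compact null sets (Theorem \ref{te:sharp}). It can fail even for $G=\frac12\partial_x^2$, with a continuous kernel that is smooth in $x$ and with $u\in C_c^\infty(\R)$ (Theorem \ref{te:bm}).

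The proof of Theorem \ref{te:main} shows that the only obstruction at time $t$ is that $\sigma$, read backwards, may hit the level $t$ exactly. For a driftless subordinator this is excluded by a theorem of Kesten \cite{kesten}. Bertoin and Yor \cite{by} used that theorem to apply the extended generator of a subordinator to monotone functions, and our argument is a position-dependent relative of theirs. Our examples show that Kesten's theorem fails without stationary increments. They are built from Poisson processes on widely separated scales, a classical source of singular behaviour (see Orey \cite{orey}, and Sun \cite{sun} for a recent use).

\section{Preliminaries}
In this section we fix the setting and recall the facts that we need.

\subsection{Kernels and Bernstein functions}
Let $(\cS,\mathfrak S)$ be a measurable space in which points are measurable. Let $\nu(dz,x)$ be a kernel from $\cS$ to $(0,\infty)$, and put
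\[
f(\lambda,x)=\int_0^\infty(1-e^{-\lambda z})\,\nu(dz,x).
\]
We assume throughout that
\begin{equation}\label{eq:standing}
\nu((0,\infty),x)=\infty\quad\text{for all }x,\qquad \sup_x f(1,x)<\infty .
\end{equation}
The second condition is a normalization, see Remark \ref{os:norm}. By concavity, $f(\lambda,x)/f(1,x)$ lies between $\lambda\wedge1$ and $\lambda\vee1$.

We set $\bar\nu(z,x)=\nu((z,\infty),x)$ for $z>0$ and $\bar\nu(z,x)=0$ for $z\le0$. Then $\bar\nu(\cdot,x)$ is lower semicontinuous on $\R$ and has Laplace transform $f(\lambda,x)/\lambda$. Lebesgue measure is denoted by $|\cdot|$, and null sets of the line are those of Lebesgue measure zero.

\subsection{Markov processes and generators}
Let $M=(\Omega,\mathcal F,\mathcal F_r,M_r,\vartheta_r,P^x)$ be a progressively measurable strong Markov process on $\cS$ with infinite lifetime, $P^x(M_0=x)=1$, and semigroup $P_r$. Killed processes are included by adding an absorbing state.

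For bounded measurable $v,w$ we write $Gv=w$ if $P_rv-v=\int_0^rP_sw\,ds$ for all $r$. Equivalently,
\begin{equation}\label{eq:mart}
v(M_r)-\int_0^rw(M_s)\,ds,\qquad r\ge0,
\end{equation}
is a martingale under every $P^x$. For a Feller process, $G$ extends the usual generator.

We also need unbounded $w$. Let $\mu_{x,b}=\int_0^bP^x(M_s\in\cdot)\,ds$ be the occupation measure. We say that \emph{$Gv=w$ under $P^x$} if $w\in L^1(\mu_{x,b})$ for all $b>0$ and \eqref{eq:mart} is a $P^x$-martingale.

\subsection{Non-homogeneous subordinators and the time change}
Given $\mathcal F$, take a Poisson random measure on $(0,\infty)^2$ with intensity $dr\,\nu(dz,M_r)$. Let $\sigma_r$ be the sum of the second coordinates of its points in $(0,r]\times(0,\infty)$. We write $\hP$ and $\hE$ for probability and expectation given $\mathcal F$. Under $\hP$ the process $\sigma$ is finite and strictly increasing, has independent increments and no fixed discontinuities, and satisfies
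\begin{equation}\label{eq:lap}
\hE e^{-\lambda\sigma_r}=e^{-A^\lambda_r},\qquad A_r^\lambda=\int_0^rf(\lambda,M_s)\,ds .
\end{equation}
Let $\cR$ be the closure of the range of $\sigma$. It is a null set, because $\sigma$ is the sum of its jumps. We use the following classical facts.

\begin{enumerate}
\item[(F1)] An infinitely divisible law with infinite L\'evy measure has no atoms. It has a density if the absolutely continuous part of the L\'evy measure is infinite \cite[Theorems 27.4 and 27.7]{sato}. In particular, $\sigma_r-\sigma_s$ has no atoms under $\hP$ when $s<r$.
\item[(F2)] A fixed $t>0$ belongs with probability zero to the closed range of a driftless subordinator with infinite L\'evy measure (Kesten \cite{kesten}, see also \cite[Proposition 1.9]{bertoin}).
\end{enumerate}

Put $L(t)=\inf\{r:\sigma_r>t\}$ and $X(t)=M_{L(t)}$ for $t<\sigma_\infty$. For bounded measurable $u$ let
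\[
\Pi_tu(x)=\E^x\big[u(X(t));\,t<\sigma_\infty\big].
\]
We say that $X$ \emph{does not explode} if $\sigma_\infty=\infty$ almost surely under every $P^x$. By \eqref{eq:lap} this is equivalent to
\begin{equation}\label{eq:nonexp}
\int_0^\infty f(1,M_r)\,dr=\infty\qquad P^x\text{-a.s. for every }x.
\end{equation}

\begin{os}\label{os:norm}
Dividing $G$ and $\nu$ by the same positive function of $x$ amounts to a common time change of $M$ and $\sigma$. It alters neither $X$ nor equation \eqref{eq:main}. Whenever $\sigma$ is finite, division by $1+f(1,\cdot)$ yields the bound in \eqref{eq:standing}. Under \eqref{eq:nonexp} one can even arrange $f(1,\cdot)=1$.
\end{os}

\section{The Kolmogorov equation}
For an initial datum $u$ and a bounded measurable function $q$ on $[0,\infty)\times\cS$, put
\[
\cI q(t,x)=\int_0^t\big(q(s,x)-u(x)\big)\,\bar\nu(t-s,x)\,ds .
\]
This function is continuous in $t$, and it is bounded on $[0,T]\times\cS$ for every $T$. Equation \eqref{eq:main} reads $\frac d{dt}\cI q(t)=Gq(t)$.

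\subsection{The integrated equation and stepped processes}
We call such a function $q$ a \emph{mild solution} if
\begin{equation}\label{eq:mild}
G\int_0^tq(s)\,ds=\cI q(t)\qquad\text{for all }t\ge0 .
\end{equation}
Two mild solutions are identified if, for each $x$, they agree for almost every $t$. As in \cite{ort,st}, the next result is proved by Laplace transform. It needs no topology on $\cS$.

\begin{te}\label{te:mild}
For every bounded measurable $u$, the function $q(t)=\Pi_tu$ is a mild solution. The following assertions are equivalent.
\begin{enumerate}
\item For every bounded measurable $u$ the mild solution is unique.
\item $X$ does not explode.
\end{enumerate}
\end{te}

\begin{proof}
Fix $\lambda>0$, write $f=f(\lambda,\cdot)$ and $A=A^\lambda$, and denote Laplace transforms in $t$ by a tilde. The intervals $(\sigma_{r-},\sigma_r)$ cover almost all of $[0,\sigma_\infty)$, and $X=M_r$ on each of them. The compensation formula under $\hP$ therefore gives
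\[
\lambda\tilde q(\lambda,x)=\E^x\sum_ru(M_r)\big(e^{-\lambda\sigma_{r-}}-e^{-\lambda\sigma_r}\big)=\E^xY_0,
\]
where $Y_s=\int_s^\infty (uf)(M_r)e^{A_s-A_r}dr=Y_0\circ\vartheta_s$. We have $|Y_s|\le\|u\|_\infty$ and
\[
Y_b-Y_0=\int_0^bf(M_s)\big(Y_s-u(M_s)\big)\,ds.
\]
Taking expectations and using the Markov property, we get
\[
P_b\tilde q-\tilde q=\int_0^bP_s\big[f\,(\tilde q-u/\lambda)\big]\,ds .
\]
After division by $\lambda$, this is the Laplace transform of the identity
\[
(P_b-1)\int_0^tq(s)\,ds=\int_0^bP_s\,\cI q(t)\,ds.
\]
At each $x$ both sides are continuous in $t$, so \eqref{eq:mild} follows.

Assume (2), and let $v$ be the Laplace transform of the difference of two mild solutions. Then $Gv=fv$. Insert $e^{-A_b}=1-\int_0^bf(M_s)e^{-A_s}ds$ and use the martingale \eqref{eq:mart} to obtain
\begin{align*}
\E^x\big[e^{-A_b}v(M_b)\big]&=P_bv(x)-\E^x\int_0^bf(M_s)e^{-A_s}\Big(v(M_s)+\int_s^b(fv)(M_r)\,dr\Big)ds\\
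&=P_bv(x)-\int_0^bP_r(fv)(x)\,dr=v(x).
\end{align*}
Since $A_b\to\infty$, we get $v=0$. This holds for every $\lambda$, which proves (1). If (2) fails, then $1$ and $P^x(\sigma_\infty>t)$ are distinct mild solutions for $u=1$.
\end{proof}

The stepped processes of \cite[Theorem 4.3]{ort} are given by a transition kernel $h(x,dy)$ and measurable rates $\theta(x)\in(0,\infty)$. The waiting time at $x$ is independent of the next state and has Laplace transform $\theta(x)/(\theta(x)+f(\lambda,x))$. We kill the process if its jumps accumulate.

\begin{coro}\label{co:step}
Let $X$ be such a process, with $\nu((0,\infty),x)=\infty$ for all $x$ but with no bound on $\theta$ or $f$. Let $u$ be bounded and measurable, and $q(t)=\Pi_tu$. Then $\cI q(\cdot,x)\in C^1[0,\infty)$ for every $x$, and
\[
\frac{d}{dt}\,\cI q(t,x)=\theta(x)\int_\cS\big(q(t,y)-q(t,x)\big)\,h(x,dy),\qquad t\ge0 .
\]
\end{coro}

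\begin{proof}
Dividing $\theta$ and $\nu$ by $\theta+f(1,\cdot)$ changes neither the waiting times nor the assertion. So we may assume that $\theta\le1$ and that \eqref{eq:standing} holds. Let $M$ be the jump process with rates $\theta$, kernel $h$ and jump epochs $\tau_n$. By \eqref{eq:lap}, $M_{L(\cdot)}$ has the embedded chain and the waiting times of $X$, as in \cite[Theorem 3.1]{ort}.

The generator is now a bounded integral operator, so \eqref{eq:mild} says that $\cI q(t,x)=\int_0^tGq(s)(x)\,ds$. The function $u(X(t))\one_{\{t<\sigma_\infty\}}$ is locally constant away from the points $\sigma_{\tau_n}$, $n\ge1$, and $\sigma_\infty$. By (F1) these points almost surely avoid any fixed $t$. Hence each $q(\cdot,y)$ is continuous, and so is $s\mapsto Gq(s)(x)$.
\end{proof}

\begin{os}
Differentiability of $q$ at $t=0$, which is part of the hypothesis of \cite[Theorem 4.3]{ort}, forces $Gu=0$. Indeed, let $F_x$ be the distribution function of the waiting time at $x$. The probability of two jumps by time $t$ is $o(F_x(t))$ as $t\to0$, so
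\[
q(t,x)-u(x)=F_x(t)\big(Gu(x)/\theta(x)+o(1)\big).
\]
The ratio $F_x(t)/t$ is unbounded near $0$, since $f(\lambda,x)=o(\lambda)$ as $\lambda\to\infty$. That hypothesis must therefore be dropped to reach solutions that vary in time.
\end{os}

\subsection{The backward equation at a fixed time}
If $q(\cdot,y)$ is continuous and locally of bounded variation, we define the derivative of Caputo type
\begin{equation}\label{eq:caputo}
\fD q(t,y)=\int_0^t\bar\nu(t-s,y)\,q(ds,y)
\end{equation}
whenever the integral converges absolutely. If $q(0)=u$, Fubini's theorem gives
\begin{equation}\label{eq:prim}
\cI q(t,y)=\int_0^t\fD q(s,y)\,ds .
\end{equation}
The set of \emph{exceptional times} for the starting point $x$ is
\[
\cN_x=\Big\{t>0:\ \int_0^\infty e^{-r}P^x(\sigma_r-t\in\cR)\,dr>0\Big\}.
\]
It does not depend on the initial datum.

\begin{te}\label{te:main}
Assume that $X$ does not explode. Let $Gu=g$, where $|g|\le c\,f(1,\cdot)$ for some constant $c$, and let $q(t)=\Pi_tu$. Then $q(0)=u$, and each $q(\cdot,y)$ is continuous and locally of bounded variation. Moreover, the following hold for all $x\in\cS$ and $b>0$.
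\begin{enumerate}
\item $\cN_x$ is a countable union of compact null sets.
\item For every $t>0$, the integral \eqref{eq:caputo} converges absolutely for $\mu_{x,b}$-almost every $y$, and
\[
\|\fD q(t)\|_{L^1(\mu_{x,b})}\le ce^t+b\|g\|_\infty .
\]
\item At every $t\in(0,\infty)\setminus\cN_x$, the map $\fD q$ is continuous and the map $\cI q$ is differentiable, both with values in $L^1(\mu_{x,b})$, and
\[
\frac d{dt}\,\cI q(t)=\fD q(t)=Gq(t)\qquad\text{under }P^x .
\]
\end{enumerate}
\end{te}

The condition on $g$ is automatic if $\inf_xf(1,x)>0$. In particular it is automatic in the normalization $f(1,\cdot)=1$ of Remark \ref{os:norm}.

\begin{proof}
Let $\psi(t)$ be the integral in the definition of $\cN_x$. Since $\cR$ is closed, $\psi$ is upper semicontinuous by Fatou's lemma. Since $\cR$ is null, $\int\psi(t)\,dt=0$. Thus the sets $\{t\in[1/n,n]:\psi(t)\ge1/n\}$ are compact and null, which proves (1).

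\emph{Step 1: $q$ as a potential.} For measurable $\varphi$ with $|\varphi|\le cf(1,\cdot)$ put
\[
V_t\varphi(y)=\E^y\int_0^\infty\varphi(M_r)\one_{\{\sigma_r\le t\}}\,dr=\E^y\int_0^{L(t)}\varphi(M_r)\,dr .
\]
By \eqref{eq:lap}, $\hP(\sigma_r\le t)\le e^{t-A^1_r}$. Hence
\begin{equation}\label{eq:bound}
\int_0^\infty|\varphi(M_r)|\,\hP(\sigma_r\le t)\,dr\le ce^t .
\end{equation}
By (F1), $t\mapsto V_t\varphi(y)$ is continuous and vanishes at $0$. It is non-decreasing if $\varphi\ge0$.

For $t>0$ the process $H_r=\hP(\sigma_r\le t)=\hP(L(t)>r)$ is adapted and continuous, and it decreases from $1$ to $0$. So $\tau_a=\inf\{r:H_r\le a\}$ is a stopping time for each $a\in(0,1)$. The law of $L(t)$ under $\hP$ is the image of Lebesgue measure under $a\mapsto\tau_a$. Apply Dynkin's formula at $\tau_a\wedge n$, integrate in $a$, and let $n\to\infty$ using \eqref{eq:bound}. This gives
\begin{equation}\label{eq:pot}
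q(t)=u+V_tg ,
\end{equation}
which also holds at $t=0$ because $L(0)=0$. The first assertions of the theorem follow.

From now on $\varphi$ is $g^+$ or $g^-$. Put
\[
W_t\varphi(y)=\E^y\int_0^\infty\varphi(M_r)\,\bar\nu(t-\sigma_r,y)\,dr\in[0,\infty].
\]
By \eqref{eq:pot}, $\fD q(t)=W_tg^+-W_tg^-$, with absolute convergence, wherever both terms are finite.

\emph{Step 2: reading $\sigma$ backwards.} Fix $t>0$ and $0\le a<b\le r$. The event
\[
\{\sigma_r-\sigma_b\le t<\sigma_r-\sigma_a\}
\]
says that the point $\sigma_r-t$ lies in $(\sigma_a,\sigma_b]$. This interval is the disjoint union of $\cR\cap(\sigma_a,\sigma_b]$ and the gaps $(\sigma_{s-},\sigma_s)$ with $a<s\le b$. The point lies in the gap at $s$ exactly when
\[
0<t-(\sigma_r-\sigma_s)<\sigma_s-\sigma_{s-}.
\]
The increment $\sigma_r-\sigma_s$ does not involve the jump at $s$. Summing over $s$ with the Mecke formula \cite[Theorem 4.1]{lp}, we obtain
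\begin{multline}\label{eq:key}
\hP(\sigma_r-\sigma_b\le t)-\hP(\sigma_r-\sigma_a\le t)\\
=\int_a^b\hE\,\bar\nu(t-\sigma_r+\sigma_s,M_s)\,ds+\hP\big(\sigma_r-t\in\cR\cap(\sigma_a,\sigma_b]\big).
\end{multline}

\emph{Step 3: the martingale.} Now fix $0\le a<b$ and define the non-negative random variables
\begin{align*}
Y_s&=\int_s^\infty\varphi(M_r)\,\hP(\sigma_r-\sigma_s\le t)\,dr,\\
Z_s&=\int_s^\infty\varphi(M_r)\,\hE\,\bar\nu(t-\sigma_r+\sigma_s,M_s)\,dr,\\
\Delta_{a,b}&=\int_a^\infty\varphi(M_r)\,\hP\big(\sigma_r-t\in\cR\cap(\sigma_a,\sigma_{b\wedge r}]\big)\,dr.
\end{align*}
Write \eqref{eq:key} with $b\wedge r$ in place of $b$, multiply by $\varphi(M_r)$ and integrate over $r>a$. The result is
\[
Y_b-Y_a+\int_a^b\varphi(M_r)\,dr=\int_a^bZ_s\,ds+\Delta_{a,b}.
\]
We have $Y_s=Y_0\circ\vartheta_s$ and $Z_s=Z_0\circ\vartheta_s$, and $Y_s\le ce^t$ by \eqref{eq:bound}. Also $\E^yY_0=V_t\varphi(y)$ and $\E^yZ_0=W_t\varphi(y)$. The Markov property therefore gives
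\begin{multline}\label{eq:defect}
\E^x\Big[V_t\varphi(M_b)-V_t\varphi(M_a)+\int_a^b\varphi(M_s)\,ds\ \Big|\ \mathcal F_a\Big]\\
=\E^x\Big[\int_a^bW_t\varphi(M_s)\,ds+\Delta_{a,b}\ \Big|\ \mathcal F_a\Big].
\end{multline}
Take $a=0$ and write $\mu=\mu_{x,b}$. Then, for every $t>0$,
\begin{equation}\label{eq:mass}
\mu(W_t\varphi)\le P_bV_t\varphi(x)-V_t\varphi(x)+\mu(\varphi).
\end{equation}
Adding these inequalities for $g^+$ and $g^-$ proves (2).

Let $t\notin\cN_x$. Then $\Delta_{a,b}=0$ $P^x$-almost surely, so equality holds in \eqref{eq:mass}. Subtract \eqref{eq:defect} for $g^-$ from \eqref{eq:defect} for $g^+$, and add the martingale $u(M_r)-\int_0^rg(M_s)ds$. By \eqref{eq:pot} we find that
\[
q(t,M_r)-\int_0^r\fD q(t,M_s)\,ds
\]
is a $P^x$-martingale. That is, $Gq(t)=\fD q(t)$ under $P^x$.

\emph{Step 4: the time derivative.} Let $s\to t\notin\cN_x$. Lower semicontinuity of $\bar\nu$ and Fatou's lemma give $\liminf W_s\varphi\ge W_t\varphi$ at every point. Hence $\mu((W_t\varphi-W_s\varphi)^+)\to0$ by dominated convergence. The right side of \eqref{eq:mass} is continuous in time, and equality holds at $t$, so $\limsup\mu(W_s\varphi)\le\mu(W_t\varphi)$. Consequently
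\[
\mu(|W_s\varphi-W_t\varphi|)=2\mu\big((W_t\varphi-W_s\varphi)^+\big)+\mu(W_s\varphi)-\mu(W_t\varphi)\longrightarrow0 .
\]
Thus $\fD q$ is continuous at $t$ in $L^1(\mu)$. By \eqref{eq:prim}, $\cI q$ is differentiable at $t$ with derivative $\fD q(t)$.
\end{proof}

\subsection{Kernels without exceptional times}

\begin{te}\label{te:all}
Each of the following conditions implies that $\cN_x=\emptyset$ for every $x$.
\begin{enumerate}
\item For every $y$, the absolutely continuous part of $\nu(\cdot,y)$ has infinite mass.
\item Almost surely, $s\mapsto\nu(\cdot,M_s)$ is a step function with finitely many steps on bounded intervals.
\end{enumerate}
\end{te}

\begin{proof}
Fix $r,t>0$ and the path of $M$. We show that $\hP(\sigma_r-t\in\cR)=0$.

Assume (1). Since $\sigma$ is almost surely continuous at $r$, it suffices to consider the events $\{\sigma_r-t\in\cR\cap[0,\sigma_b]\}$ with $b<r$ rational. Given $(\sigma_s)_{s\le b}$, such an event confines the independent increment $\sigma_r-\sigma_b$ to a null set. The L\'evy measure $\int_b^r\nu(\cdot,M_s)\,ds$ of this increment gives infinite mass to the complement of every null set. By (F1) the increment has a density, so the event has probability zero.

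Assume (2), and split $[0,r]$ into intervals $[a,b]$ inside which the kernel is constant. By time reversal, $\sigma_b-(\cR\cap[\sigma_a,\sigma_b])$ is the closed range, up to time $b-a$, of a driftless subordinator independent of $\sigma_r-\sigma_b$. If $\sigma_r-t\in\cR\cap[\sigma_a,\sigma_b]$, this range contains $t-(\sigma_r-\sigma_b)$. The latter is almost surely non-zero by (F1), and (F2) finishes the proof.
\end{proof}

Condition (2) covers stepped processes and kernels that do not depend on $x$. Condition (1) covers every kernel satisfying \eqref{eq:standing} for which the $f(\cdot,x)$ are complete Bernstein functions. These correspond to the completely monotone survival functions of \cite[Theorem 3.2]{ort}. We single out the case $f(\lambda,x)=\lambda^{\alpha(x)}$, in which $f(1,\cdot)=1$.

\begin{coro}
Let $\alpha:\cS\to(0,1)$ be any measurable function, and let $u$ and $Gu$ be bounded. Then $q(t)=\Pi_tu$ is the unique mild solution of the fractional equation $\partial_t^{\alpha(\cdot)}q=Gq$ with $q(0)=u$. It satisfies this equation in the sense of Theorem \ref{te:main}(3) for every $t>0$ and every $x$.
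\end{coro}

\begin{os}\label{os:bm}
Let $M$ be Brownian motion in $\R^d$, and suppose that $t$ belongs to no $\cN_x$. Put $w=\fD q(t)$. By Theorem \ref{te:main}, the integrals of $|w|$ over unit balls are uniformly bounded, and $P_bq(t)-q(t)=\int_0^bP_sw\,ds$. Integrate against a test function, divide by $b$ and let $b\to0$. This shows that the distribution $\frac12\Delta q(t)$ is the locally integrable function $\fD q(t)$.
\end{os}

\section{The exceptional times}
We now show that the exceptional set can be neither removed nor made smaller. Call a kernel on $\cS=\R$ \emph{regular} if it has the following three properties:
\begin{itemize}
\item $\bar\nu$ is continuous on $(0,\infty)\times\R$;
\item each $f(\lambda,\cdot)$ is bounded and continuous;
\item $\nu(\cdot,x)\ge\nu_0$ for a fixed infinite L\'evy measure $\nu_0$.
\end{itemize}
For such a kernel $\inf_xf(1,x)>0$. Hence Theorem \ref{te:main} applies whenever $u$ and $Gu$ are bounded.

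Both constructions use positive scales $a_k$ with $a_{k+1}\le a_k/3$. We denote by $\gamma_k$ the law of
\begin{equation}\label{eq:gamma}
a_k+\sum_{j>k}\xi_ja_j ,
\end{equation}
where the $\xi_j$ are independent and uniform on $\{0,1\}$. This law has no atoms and is carried by $[a_k,3a_k/2]$. The digits $\xi_j$ serve only to make $\bar\nu$ continuous in time.

\subsection{Prescribing the exceptional set}
Let $M_r=M_0-r$, so that $G=-d/dx$. If $Gv=w$ under $P^x$ for some $w$, then $v$ is locally absolutely continuous on $(-\infty,x]$.

\begin{te}\label{te:sharp}
Let $N\subset(0,\infty)$ be a countable union of compact null sets. For this process $M$ there are a regular kernel and a function $u$ with $u'\in C_c^\infty(\R)$ such that, for every $t\in N$, the function $\Pi_tu$ is not absolutely continuous on $[0,2]$. In particular $N\subset\cN_2$, and for $t\in N$ there is no function $w$ with $G\Pi_tu=w$ under $P^2$.
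\end{te}

The idea is that jumps of size $a$ at rate $1/a$ imitate a unit drift but do not change the position modulo $a$. If most of a drift is replaced by such jumps, the position modulo $a$ stays deterministic. We then know in advance a small set of places where the remaining drift can cross a level in $N$. We keep the drift only there, and repeat.

\begin{proof}
Choose increasing compact null sets $K_k\subset[0,k]$ which contain $0$ and whose union contains $N$.

\emph{Step 1: the scales.} We construct numbers $a_k$ and decreasing sets $D_k\supset[0,3a_k]$, each a finite union of compact, possibly degenerate, intervals. Start with $D_0=D_1=[0,1]$ and $a_1=1/3$. Given $D_k$ and $a_1,\dots,a_k$, put
\[
B_k(y)=|D_k\cap(-\infty,y]|,\qquad \Lambda_k=\sum_{j\le k}(6+1/a_j),\qquad c_k=\frac{e^{-\Lambda_k}}{\lceil k/a_k\rceil!}.
\]
The set $K_k+a_k\Z$ is closed and null, and $B_k$ carries Lebesgue measure on $D_k$ to Lebesgue measure on $[0,|D_k|]$. So we can choose $\delta_k\in(0,a_k)$ such that
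\[
D_{k+1}=\big\{y\in D_k:\ \operatorname{dist}(B_k(y),K_k+a_k\Z)\le\delta_k\big\}
\]
has measure at most $4^{-k}$. This set is again a finite union of compact intervals. It contains $[0,\delta_k]$, because $0\in K_k$. Finally choose $a_{k+1}\le\delta_k/3$ such that $a_k/a_{k+1}$ is an integer and
\begin{equation}\label{eq:small}
2\sqrt{a_{k+1}}+a_{k+1}(6+\Lambda_k)\le4^{-k}c_k\delta_k .
\end{equation}
The sequences $c_k$ and $\delta_k$ decrease, and $D_\infty=\bigcap_kD_k$ is null.

\emph{Step 2: the kernel.} The set $F=D_\infty\cup\bigcup_k\partial D_k$ is null. It is compact, since only finitely many of its points lie outside each $D_k$. Let $\rho$ be the function given for $F$ by Lemma \ref{le:weight}, and put $\Phi(y)=\int_0^y\rho$. Then $\Phi$ is a locally absolutely continuous homeomorphism of $\R$, with $\Phi(1)\le2$ and $\int_{-3}^1\rho\le6$. Define
\[
\nu(dz,\Phi(y))=\sum_{k\ge1}\Big(1+\frac{\one_{D_{k-1}\setminus D_k}(y)}{a_k\,\rho(y)}\Big)\gamma_k(dz).
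\]
The coefficients are continuous, because $1/\rho$ is continuous and vanishes on $F$. Thus $\bar\nu$ is locally a finite sum of continuous functions. The terms with $k>n$ contribute to $f(\lambda,\Phi(y))$ at most
\[
\frac{3\lambda}2\Big(\sum_{k>n}a_k+\sup_{D_n}\frac1\rho\Big),
\]
which tends to $0$. Hence the kernel is regular, with $\nu_0=\sum_k\gamma_k$.

In the variable $y$ this kernel is described by independent Poisson processes on $\R$, one for each level $k$. The process of level $k$ consists of \emph{background} points, with intensity $\rho$, and \emph{principal} points, with intensity $a_k^{-1}\one_{D_{k-1}\setminus D_k}$. Each point of level $k$ carries an independent mark \eqref{eq:gamma}.

Fix $y_0\in[-3,-2]$ and $t\in N$. Let $S(y)$ be the sum of the marks in $(y_0,y]$, and let $T=\inf\{y>y_0:S(y)>t\}$. We claim that
\begin{equation}\label{eq:creep}
P(T\in D_\infty)>0 .
\end{equation}

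\emph{Step 3: approximation.} We have $\int_{D_k}\rho\le|D_k|+|D_k|^{1/2}$, which is summable. So, with positive probability, no point of level $k$ falls in $D_k$ for any $k$. Let $Q$ be the law conditioned on this event. Under $Q$ the points are still Poisson, with the background of level $k$ removed from $D_k$.

Let $J_k(y)$ be the sum of the marks of levels at most $k$ in $(y_0,y]$, with the terms $\xi_ja_j$, $j>k$, deleted. Then $J_k(y)\in a_k\Z$, and $S_k=J_k+B_k$ converges to $S$ in the supremum norm $\|\cdot\|$ on $[y_0,1]$.

The difference $S_{k+1}-S_k$ is $a_{k+1}$ times the sum of three processes:
\begin{itemize}
\item the compensated number of principal points of level $k+1$, a martingale with variance at most $1/a_{k+1}$;
\item the number of background points of level $k+1$, with mean at most $6$;
\item the number of points of level at most $k$ with $\xi_{k+1}=1$, with mean at most $\Lambda_k$.
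\end{itemize}
Doob's inequality and \eqref{eq:small} give $\E_Q\|S_{k+1}-S_k\|\le4^{-k}c_k\delta_k$. By Markov's inequality,
\begin{equation}\label{eq:error}
Q\big(\|S-S_j\|>\delta_j\text{ for some }j\ge k\big)\le c_k\sum_{j\ge k}\sum_{i\ge j}4^{-i}\le\tfrac49c_k .
\end{equation}

\emph{Step 4: proof of \eqref{eq:creep}.} Choose $k$ with $t\in K_k$ and $t>a_k$. Let $n\ge0$ be the integer with $a_k<t-na_k\le2a_k$. Consider the event that the only points of level at most $k$ in $(y_0,1]$ are exactly $n$ points of level $k$ in $(-2,-1]$. Its $Q$-probability is at least $e^{-\Lambda_k}/n!\ge c_k$. By \eqref{eq:error}, with positive $Q$-probability this event occurs and $\|S-S_j\|\le\delta_j$ for all $j\ge k$. In that case
\[
S(0)\le na_k+\delta_k<t<(n+3)a_k-\delta_k\le S(3a_k),
\]
so $T\in(0,3a_k]\subset D_k$.

Suppose that $T\in D_j$ for some $j\ge k$. There is no point of level at most $j$ in $D_j$, so $S_j$ is continuous at $T$. From $S(T-)\le t\le S(T)$ we get
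\[
|J_j(T)+B_j(T)-t|\le\delta_j.
\]
Since $t-J_j(T)\in K_j+a_j\Z$, this means that $T\in D_{j+1}$. By induction $T\in D_\infty$, and \eqref{eq:creep} is proved.

\emph{Step 5: conclusion.} Let $g=-u'$ be smooth, non-negative, non-zero and supported in $\Phi([-3,-2])$. Write $T^{x_0}$ for the variable $T$ with $y_0=\Phi^{-1}(x_0)$. Under $P^x$, the variable $\sigma_r$ has the law of the sum of the marks in $\Phi^{-1}((x-r,x])$. By \eqref{eq:pot} and (F1),
\[
\Pi_tu(x)=u(x)+\int g(x_0)\,P\big(\Phi(T^{x_0})>x\big)\,dx_0,\qquad x>\Phi(-2).
\]
On this half-line $u$ is constant, so $\Pi_tu$ is non-increasing. By Step 4, its Stieltjes measure charges the null set $\Phi(D_\infty)\cap(0,2]$.
\end{proof}

\begin{os}
Theorems \ref{te:main} and \ref{te:sharp} give an exact characterization. A set of times can consist of failures of the equation, for some data as in Theorem \ref{te:main} and a fixed starting point, if and only if it is covered by countably many compact null sets. Such a set may be dense and of Hausdorff dimension one.
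\end{os}

\begin{os}
On the event of Step 4 there is no point at $T$, so $S(T)=t$. Thus a driftless, strictly increasing, non-homogeneous subordinator can hit each point of $N$ with positive probability, in contrast with (F2).

Theorem \ref{te:sharp} remains true if a fixed finite measure is added to the kernel, because with positive probability none of the new, independent points falls in $[-3,1]$. So infinite mass cannot be replaced by positive mass in Theorem \ref{te:all}(1).
\end{os}

\subsection{Brownian motion}
The smoothing effect of the Laplacian does not remove the exceptional times.

\begin{te}\label{te:bm}
Let $M$ be Brownian motion on $\R$. There are a regular kernel, with $\bar\nu(z,\cdot)$ and $f(\lambda,\cdot)$ in $C_b^\infty(\R)$ for all $z,\lambda>0$, and a function $u\in C_c^\infty(\R)$ such that the distribution $(\Pi_1u)''$ is a measure with non-zero singular part. In particular, $\Pi_1u$ is not in the domain of the Laplacian on $C_0(\R)$ or on any $L^p(\R)$.
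\end{te}

\begin{proof}
Let $M_0$ be uniform on $[-1,0]$, and let $T_y$ be the hitting time of $y$. We will expand $1-\sigma_r$ in the scales $a_k$ and make the coefficients vanish one after another, at the hitting times of an increasing sequence of points.

\emph{Step 1: the form of the kernel.} For each level $k\ge1$ we shall choose a finite set $\Sigma_k\subset(1,2)$. For each $y\in\Sigma_k$ we shall choose a non-negative $\rho_y\in C_c^\infty(1,2)$ and an integer $m_y\ge1$. Given $M$, there are two kinds of jumps of level $k$:
\begin{itemize}
\item \emph{background} jumps, which occur at rate $1$ and have size \eqref{eq:gamma};
\item jumps of \emph{type} $y\in\Sigma_k$, which occur at rate $\rho_y(M_r)$ and have size \eqref{eq:gamma} diminished by $m_ya_{k+1}$.
\end{itemize}

Let $n_y(r)$ count the jumps of type $y$ up to time $r$. Let $R_k(r)$ count, up to time $r$, the background jumps of level $k$ and the jumps of lower level with $\xi_k=1$. Put
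\[
d_k(r)=\sum_{y\in\Sigma_{k-1}}m_yn_y(r)-\sum_{z\in\Sigma_k}n_z(r)-R_k(r),
\]
where for $k=1$ the first sum is replaced by $1$.

These integers do not depend on the scales, so we may choose the scales last. We take $a_1=1$, and $a_{k+1}$ so small that
\[
3a_{k+1}\max_{y\in\Sigma_k}m_y\le a_k,\qquad a_{k+1}\sum_{z\in\Sigma_{k+1}}\|\rho_z\|_{C^k}\le2^{-k}.
\]
Jumps of level $k$ then have sizes in $[2a_k/3,3a_k/2]$. The series for $\bar\nu$ is locally finite, and the series for $f(\lambda,\cdot)$ converges uniformly with all its derivatives. So the kernel has the stated regularity. Collecting the coefficients of each $a_k$ in the absolutely convergent sum of the jumps, we get
\begin{equation}\label{eq:digits}
1-\sigma_r=\sum_{k\ge1}a_kd_k(r).
\end{equation}

\emph{Step 2: the construction.} The points of $\Sigma_k$ and their rates will be the points $y_1,\dots,y_n$ and the functions $\rho_1,\dots,\rho_n$ of Lemma \ref{le:ladder}, applied in finitely many disjoint intervals. Hence, if $y<y'$ are in $\Sigma_k$, then $\rho_{y'}$ is supported to the right of $y$. For a given sample, call $y\in\Sigma_k$ \emph{active} if
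\[
d_1(T_y)=\dots=d_k(T_y)=0\qquad\text{and}\qquad n_y(T_y)\ge1 .
\]

To define $\Sigma_1$, apply Lemma \ref{le:ladder} with $I=[1,2]$, $m=1$ and $\varepsilon=1/2$. Let $E$ be the event that the conclusion of the lemma holds and that no background jump of level $1$ occurs before $T_2$. By conditional independence given $M$, we have $p:=P(E)>0$. On $E$, some point of $\Sigma_1$ is active.

Suppose that $\Sigma_1,\dots,\Sigma_k$ and their rates are defined, together with the integers $m_y$ of the levels below $k$. Put $\varepsilon=2^{-k}p/(8\,\#\Sigma_k)$. We will define four events for each $y\in\Sigma_k$, each of probability at least $1-\varepsilon$.

Choose $\eta_k>0$ so small that the intervals $I_y=[y,y+\eta_k]$, $y\in\Sigma_k$, are disjoint, have total length at most $2^{-k}$, and each lie in the interval in which $y$ was constructed. Almost surely $T_{y+\eta}\downarrow T_y$ as $\eta\downarrow0$, and no jump occurs at $T_y$. So, after decreasing $\eta_k$, the following event has probability at least $1-\varepsilon$ for each $y\in\Sigma_k$.
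\begin{enumerate}
\item[(a)] During $[T_y,T_{y+\eta_k}]$ there is no jump of level at most $k$ and no background jump of level $k+1$, and $M$ meets no $I_{y'}$ with $y'\in\Sigma_k\setminus\{y\}$.
\end{enumerate}

Now treat the points $y\in\Sigma_k$ from left to right. When we reach $y$, the points of $\Sigma_{k+1}$ to its left and their rates have been defined. The counting variables below are almost surely finite. We may therefore choose first $m_y$, and then an integer $m$, so that each of the next two events has probability at least $1-\varepsilon$.
\begin{enumerate}
\item[(b)] $R_{k+1}(T_2)+\sum_{z\in\Sigma_{k+1},\,z<y}n_z(T_2)<m_y$.
\item[(c)] $\sum_{y'\in\Sigma_k,\,y'\le y}m_{y'}n_{y'}(T_2)\le m$.
\end{enumerate}
Define $\Sigma_{k+1}\cap I_y$ and its rates by Lemma \ref{le:ladder}, applied with $I_y$, $m$ and $\varepsilon$. The last event is the conclusion of that lemma.
\begin{enumerate}
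\item[(d)] For each $d\in\{1,\dots,m\}$ there is $z\in\Sigma_{k+1}\cap I_y$ with $n_z(T_z)\ge1$ and $\sum_{z'\in\Sigma_{k+1}\cap I_y}n_{z'}(T_z)=d$.
\end{enumerate}
This completes the induction. With probability at least $p/2$, the event $E$ and all the events (a)--(d), for all $k$ and $y$, occur.

\emph{Step 3: $\sigma$ hits the level $1$.} Suppose that all these events occur, and let $y\in\Sigma_k$ be active. By time $T_y$ no jump has occurred whose type lies in $(\Sigma_k\cup\Sigma_{k+1})\cap(y,\infty)$. Since $n_y(T_y)\ge1$, (b) and (c) give
\[
1\le d_{k+1}(T_y)\le m.
\]
Let $z$ be given by (d) for $d=d_{k+1}(T_y)$. By (a), the only jumps in $[T_y,T_z]$ that affect $d_1,\dots,d_{k+1}$ are the $d$ jumps with types in $\Sigma_{k+1}\cap I_y$. Each of them lowers $d_{k+1}$ by one and leaves $d_1,\dots,d_k$ unchanged. So $z$ is active.

We obtain active points $y_k\in\Sigma_k$ whose intervals $I_{y_k}$ decrease to a point $y_\infty$ of the compact null set
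\[
C=\bigcap_k\bigcup_{y\in\Sigma_k}I_y.
\]
By (a), $d_k$ vanishes on $[T_{y_k},T_{y_k+\eta_k}]$, and this interval contains $T_{y_\infty}$. By \eqref{eq:digits}, $\sigma$ equals $1$ at time $T_{y_\infty}$. Since $\sigma$ is strictly increasing, $X(1)=y_\infty$. Thus $\pi(x)=P^x(X(1)\in C)$ satisfies
\[
\int_{-1}^0\pi(x)\,dx\ge p/2.
\]

\emph{Step 4: conclusion.} The probability $\hP(\sigma_r\le1)$ depends only on the occupation measure of $M$ on $[0,r]$, so it is invariant under reversal of the path. Brownian motion is reversible with respect to Lebesgue measure. Hence the operator $V_1$ in \eqref{eq:pot} is symmetric, and for $u,v\in C_c^\infty(\R)$,
\[
\int v''\,\Pi_1u=\int v''u+\frac12\int v''\,V_1u''=\int u''\,\Pi_1v .
\]
Therefore $(\Pi_1u)''$ is the finite signed measure $\int u''(x)P^x(X(1)\in\cdot)\,dx$. Its value on $C$ is $\int u''\pi$.

If this value were zero for every $u$, then $\pi$ would be almost everywhere equal to an affine function. By \eqref{eq:bound}, $\E^xL(1)$ is bounded in $x$. Moreover, for every $b$,
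\[
\pi(x)\le P^x(L(1)>b)+P^x(M\text{ meets }[1,2]\text{ by time }b).
\]
So $\pi(x)\to0$ as $|x|\to\infty$, and the affine function would be zero. This contradicts Step 3.
\end{proof}

\begin{os}
By Remark \ref{os:bm}, the time $t=1$ is exceptional in this example. Theorem \ref{te:bm} shows that \cite[Theorem 2.3]{chen} does not extend to position-dependent kernels, even for the heat semigroup. We do not know whether Brownian motion can produce all the exceptional sets of Theorem \ref{te:sharp}.
\end{os}

\section{Auxiliary results}
It remains to prove the two lemmas used in the constructions.

\begin{lem}\label{le:weight}
Let $F\subset[0,1]$ be a compact null set. There is a continuous function $\rho:\R\to[1,\infty]$ with $\rho=\infty$ on $F$, $\rho=1$ outside $(-1,2)$, and $\|\rho-1\|_{L^2}\le1$.
\end{lem}

\begin{proof}
Put $\psi_n(y)=(1-\operatorname{dist}(y,F)/\eta_n)^+$, where $\eta_n\le1/n$ is so small that $\|\psi_n\|_{L^2}\le2^{-n}$. Let $\rho=1+\sum_{n\ge1}\psi_n$. The sum is locally finite off $F$. It is lower semicontinuous and infinite on $F$, so it is continuous there too.
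\end{proof}

\begin{lem}\label{le:ladder}
Let $M$ be Brownian motion with $M_0\le0$ and hitting times $T_y$. Let $I\subset(0,\infty)$ be a non-degenerate compact interval, $m\ge1$ an integer and $\varepsilon>0$. There are points $y_0<\dots<y_n$ in the interior of $I$ and non-negative functions $\rho_j\in C_c^\infty(y_{j-1},y_j)$, $1\le j\le n$, with the following property.

Suppose that, given $M$, jumps of types $j=1,\dots,n$ occur as independent Poisson processes with rates $\rho_j(M_r)$. Then, with probability at least $1-\varepsilon$, for each $d\in\{1,\dots,m\}$ there is $j$ such that exactly $d$ jumps occur up to $T_{y_j}$ and one of them has type $j$.
\end{lem}

\begin{proof}
Fix a non-negative $\phi\in C_c^\infty(0,1)$ which is symmetric about $1/2$ and has integral $1$. Given $\Lambda>0$, $n$ and $\beta\in(0,1)$, choose points in the interior of $I$ whose gaps $\ell_j=y_j-y_{j-1}$ satisfy $\ell_{j+1}=\beta\ell_j$. Put
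\[
\rho_j(x)=\frac{\Lambda}{n\ell_j^2}\,\phi\Big(\frac{x-y_{j-1}}{\ell_j}\Big).
\]
Call $(T_{y_{j-1}},T_{y_j}]$ the $j$-th period. No jump of type $j$ occurs before this period. The expected occupation density of $M$ during it is $2(y_j-x\vee y_{j-1})$ at $x<y_j$.

Let $\zeta_j$ be the number of jumps of type $j$ in the $j$-th period. By the strong Markov property and scaling, the $\zeta_j$ are independent and identically distributed. Each is Poisson with a random mean distributed as $\Lambda\Theta/n$, where $\E\Theta=1$ and the law of $\Theta$ depends only on $\phi$. As $n\to\infty$,
\[
nP(\zeta_1=1)=\Lambda\,\E\big[\Theta e^{-\Lambda\Theta/n}\big]\to\Lambda,\qquad nP(\zeta_1\ge2)\le\Lambda-nP(\zeta_1=1)\to0 .
\]
So $\sum_j\zeta_j$ converges in law to a Poisson variable with mean $\Lambda$. Choose first $\Lambda$ and then $n$, independently of $\beta$, so that with probability at least $1-\varepsilon/2$ all $\zeta_j\le1$ and $\sum_j\zeta_j\ge m$.

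For $i<j$, the expected number of jumps of type $i$ in the $j$-th period is $2\ell_j\int\rho_i=2\Lambda\beta^{j-i}/n$. The sum over all $i<j$ is at most $2\Lambda\beta/(1-\beta)$, which is less than $\varepsilon/2$ for small $\beta$. Hence, with probability at least $1-\varepsilon$, at least $m$ jumps occur by $T_{y_n}$, each period contains at most one jump, and a jump in the $j$-th period has type $j$. On this event, take for $j$ the period of the $d$-th jump.
\end{proof}

\end{document}
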